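# Compact homogeneous CR manifolds: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alekseevsky and Spiro on compact, simply connected, homogeneous CR manifolds of hypersurface type with non-degenerate Levi form. The theorem classifies these manifolds up to CR equivalence and determines their maximal compact groups of automorphisms. We do not assume the earlier equivariant classification, but derive it from a normal form for the CR algebra. Two points of the original statement are corrected.

## 1. Introduction

In [AS1], Alekseevsky and Spiro listed the invariant Levi non-degenerate CR structures of hypersurface type on simply connected homogeneous spaces of compact groups. In [AS2] they decided which of these become equivalent when the group is forgotten. Their manifolds are of three kinds:

a) the *standard* ones, which are circle bundles over a complex flag manifold $F$;

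b) the Morimoto–Nagano spaces, which are the tangent sphere bundles of compact rank one symmetric spaces, up to covering;

c) five families which fibre over flag manifolds, with fibres of kind b) up to covering.

Let $M$ be such a manifold and $A$ a maximal compact connected group of its automorphisms. The main theorem of [AS2], in the form proved here, has three parts.

1. $M$ is standard if and only if $A$ is not semisimple. The connected centre of $A$ is then the circle $T$ which rotates the fibres of $M\to F$ (Theorem 3.1).
2. If $M$ is standard, $A/T$ is a maximal compact connected group of biholomorphisms of $F$. Otherwise every transitive compact connected semisimple group is already maximal, apart from $G_2\subset SO_7$ and $Spin_7\subset SO_8$ (Theorems 5.2 and 5.3).
3. Up to CR equivalence, a non-standard manifold is given by an entry of a short table and a number $r>0$. A standard one is given by a Dynkin diagram with integer weights (Theorems 6.1 and 6.3).

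The original proof rests on the long case analysis of [AS1]. It then compares the contact elements of two transitive groups, lifts automorphisms of $F$ by a lattice computation, and studies the action of outer automorphisms on explicit CR structures.

We replace these steps by two observations. First, all compact connected groups containing a given transitive group preserve the same contact form. This gives part 1 and the standard case. Second, the radical of the Killing form on the CR algebra $\mathfrak q$ is the nilradical $\mathfrak n$ of a parabolic subalgebra. In the non-standard case this leads to a unique normal form
$$\mathfrak q=e^{i\,\mathrm{ad}Y}\mathfrak h^{\mathbb C}\oplus\mathfrak n .$$
The continuous invariant is $r=|Y|$, and the table follows from a parity argument.

No result of [AS1], [AS2] or [AHR] is used, but several ideas come from earlier work. The circle fibration is that of Boothby and Wang [BW], described as in [AS1]. Lifting through a connection is familiar from prequantization [Ko]. Our parabolic subalgebra gives the Stein-rational fibration of Azad, Huckleberry and Richthofer [AHR]; for related constructions see [Ak], [GH] and [AMN]. The reduction to rank one spaces goes back, in the Stein case, to Morimoto and Nagano [MN].

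Finally, two statements in the arXiv version of [AS2] need correction.

- Its Theorems 4.4 and 4.5 omit $G_2$. This group is transitive on the orthonormal 2-frames of $\mathbb R^7$, and hence on the Morimoto–Nagano spaces over $S^6$.
- Its Theorem 6.3 parametrizes the standard manifolds over $F$ by all coprime tuples of non-zero integers. A regularity condition is needed, and tuples must be taken up to sign and diagram symmetry. Over $SU_3/T^2$, the pair $(1,-1)$ gives a degenerate Levi form, while $(1,2)$, $(2,1)$ and $(-1,-2)$ give the same manifold.

## 2. Preliminaries

### 2.1 Definitions and quoted results

A *CR manifold* is here a connected manifold $M$ of dimension at least 3, with a contact distribution $\mathcal D$ and a complex structure $J$ on $\mathcal D$ whose $(-i)$-eigenbundle $\mathcal D^{01}$ is involutive. Its automorphisms form a Lie group $\mathrm{Aut}(M)$ [CM]. Throughout, $M$ is compact and simply connected, and $\mathrm{Aut}(M)^0$ is transitive.

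Besides textbook Lie theory we use four classical results. One is Onishchik's theorem, which is also used in [AS2] and is stated in §5.1. The others are as follows.

**(I)** In a connected Lie group, every compact subgroup lies in a maximal one, and the maximal ones are connected and conjugate. If the group is transitive on a compact simply connected manifold, so are its maximal compact subgroups [Mo].

**(II)** Let $H\subset S$ be compact connected groups, and let $\mathfrak h^\perp\subset\mathfrak s$ be the orthogonal complement for an invariant scalar product. Then $S^{\mathbb C}=S\exp(i\mathfrak h^\perp)H^{\mathbb C}$ [Ms]. (Geometrically, one drops a perpendicular from a point of $S^{\mathbb C}/S$ to the closed submanifold $H^{\mathbb C}/H$.)

**(III)** Suppose in addition that $S$ is almost effective on $S/H$, that $\dim S/H\ge2$, and that $H$ is transitive on the unit sphere of $\mathfrak h^\perp$. Then $(\mathfrak s,\mathfrak h)$ is one of
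$$(\mathfrak{so}_{k+1},\mathfrak{so}_k),\quad(\mathfrak{su}_{m+1},\mathfrak u_m),\quad(\mathfrak{sp}_{m+1},\mathfrak{sp}_1\oplus\mathfrak{sp}_m),\quad(\mathfrak f_4,\mathfrak{so}_9),\quad(\mathfrak g_2,\mathfrak{su}_3),\quad(\mathfrak{so}_7,\mathfrak g_2),$$
with $k,m\ge2$, and all these pairs have the stated property. This is the classification of compact two-point homogeneous spaces ([Wa], [Ti]; see also [SW, §1]). The corresponding simply connected spaces are $S^k$, $\mathbb CP^m$, $\mathbb HP^m$, $\mathbb OP^2$, $S^6$ and $S^7$.

### 2.2 The contact form and the CR algebra

By (I), a maximal compact subgroup $A\subset\mathrm{Aut}(M)^0$ is transitive. So is its semisimple part $A^{ss}$, since $M/A^{ss}$ is a simply connected torus, that is, a point.

From now on $G$ is any compact, connected, simply connected group acting transitively and almost effectively on $M$ by automorphisms. We say that a group of transformations contains $G$ if it contains the image of $G$. The stabilizer $L$ of a base point $o$ is connected.

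Let $\mathcal B$ be the negative of the Killing form of $\mathfrak g$, extended bilinearly to $\mathfrak g^{\mathbb C}$. Lengths and orthogonality refer to $\mathcal B$.

**Lemma 2.1.**

(a) *$M$ has a $G$-invariant contact form $\theta$, unique up to a constant factor. Every compact connected subgroup of $\mathrm{Aut}(M)$ containing $G$ preserves $\theta$.*

(b) *Write $\theta=\mathcal B(Z,\cdot)$ on $\mathfrak g$. Then $Z$ has a non-zero component in each simple ideal, and*
$$C_{\mathfrak g}(Z)=\mathfrak l\oplus\mathbb RZ.\tag{2.1}$$

(c) *Put $K=C_G(Z)$. The Reeb flow of $\theta$ is the right action of the circle $T=K/L$. Thus $\pi:M\to F=G/K$ is a principal circle bundle over a flag manifold, with connection $\theta$.*

*Proof.* (a) The compact connected group $L$ acts trivially on the line $T_oM/\mathcal D_o$. This gives existence and uniqueness. The same argument applies to the larger group, whose invariant form is $G$-invariant and hence a multiple of $\theta$.

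(b) On $\mathfrak g$ we have $d\theta(X,X')=-\mathcal B([Z,X],X')$. The kernel of this form is $C_{\mathfrak g}(Z)$, and it contains $\mathfrak l\oplus\mathbb RZ$. So (2.1) is exactly the contact condition. A simple ideal orthogonal to $Z$ would therefore lie in $\mathfrak l$, contrary to almost effectiveness.

(c) The group $K$ is connected, so $K/L$ is a circle. Its right action preserves $\theta$, and $\theta$ is a non-zero constant on the generating vector field. ∎

The *CR algebra* $\mathfrak q\subset\mathfrak g^{\mathbb C}$ is the preimage of $\mathcal D^{01}_o$. It is a subalgebra, and
$$\mathfrak q\cap\bar{\mathfrak q}=\mathfrak l^{\mathbb C},\qquad\mathfrak q+\bar{\mathfrak q}=Z^\perp.\tag{2.2}$$
Conversely, a closed connected subgroup $L$, an element $Z$ and a subalgebra $\mathfrak q$ satisfying (2.1) and (2.2) make $G/L$ a CR manifold.

**Lemma 2.2.** *Let $M=G/L$ and $M'=G'/L'$, where $\mathfrak g=\mathfrak a^{ss}$ and $\mathfrak g'=\mathfrak a'^{ss}$ for maximal compact connected groups $A$ and $A'$. Then $M$ and $M'$ are CR equivalent if and only if some isomorphism $\mathfrak g\to\mathfrak g'$ carries $\mathfrak q$ onto $\mathfrak q'$.*

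*Proof.* By (I), a CR equivalence can be composed with an automorphism so that it conjugates $A$ onto $A'$. Composing with an element of $G'$, we arrange that it also maps $o$ to $o'$. It then induces the required isomorphism. Conversely, such an isomorphism integrates to $G\to G'$, carries $L$ onto $L'$, and induces a CR equivalence. ∎

We fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$ and denote by $\Delta$ the root system of $\mathfrak g$ with respect to $\mathfrak t$. The form $\lambda=i\theta|_{\mathfrak t}$ lies in the real span of $\Delta$, and we rescale it freely. The roots of $\mathfrak k$ are those orthogonal to $\lambda$. We write $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

## 3. Characterization of standard CR manifolds

We call $M=G/L$ *standard* if $T$ preserves $J$. Equivalently, $[Z,\mathfrak q]\subset\mathfrak q$. Equivalently again, $J$ is the horizontal lift of an invariant complex structure on $F$.

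**Theorem 3.1.** *Let $A$ be a maximal compact connected group of automorphisms containing $G$. If $M$ is standard, then $A$ is the almost direct product $A^{ss}\cdot T$. Otherwise $A$ is semisimple.*

*In particular, being standard depends only on the CR manifold $M$. Up to automorphisms of $M$, so does the fibration $M\to F$.*

*Proof.* By Lemma 2.1, $A$ preserves $\theta$, so it commutes with $T$. If $M$ is standard, $AT$ is a compact connected group of automorphisms, and hence $T\subset A$.

Now let $V$ be a vector field in the centre of $\mathfrak a$. The function $\theta(V)$ is $G$-invariant, hence constant, and
$$\iota_Vd\theta=\mathcal L_V\theta-d(\theta(V))=0 .$$
So $V$ is a constant multiple of the Reeb field. Thus either $A$ is semisimple, or its connected centre is $T$ and $M$ is standard.

The last assertions follow from the conjugacy of the groups $A$, since $A$ determines $\theta$ up to a factor. ∎

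## 4. Non-standard CR structures

### 4.1 The parabolic subalgebra of a CR structure

Put $\mathfrak m=\mathfrak k^\perp\subset\mathfrak g$ and $\mathfrak v=\mathfrak q\cap\mathfrak m^{\mathbb C}$. Then $\mathfrak q=\mathfrak l^{\mathbb C}\oplus\mathfrak v$ and $\mathfrak m^{\mathbb C}=\mathfrak v\oplus\bar{\mathfrak v}$, and $\mathrm{ad}Z$ is invertible on $\mathfrak m$.

Since $Z$ is orthogonal to the subalgebra $\mathfrak q$, so is $[Z,\mathfrak q]=[Z,\mathfrak v]$. Counting dimensions gives
$$\mathfrak q^\perp=\mathbb CZ\oplus[Z,\mathfrak q].\tag{4.1}$$

**Lemma 4.1.** *Put $\mathfrak n=\mathfrak q\cap\mathfrak q^\perp$. Then $\mathfrak p=\mathfrak n^\perp$ is a parabolic subalgebra with nilradical $\mathfrak n$, and it contains $\mathfrak q$ and $\mathfrak k$.*

*Proof.* By (4.1), $\mathfrak n=\mathfrak v\cap[Z,\mathfrak v]$. We first show that $[Z,\mathfrak n]\subset\mathfrak n$.

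It suffices to check this in each weight space $V$ of $\mathfrak t\cap\mathfrak l$ in $\mathfrak m^{\mathbb C}$, since $\mathfrak v$ is the sum of the spaces $\mathfrak v\cap V$. If $\dim V\le2$, then $\mathfrak v\cap V$ is $0$, $V$ or a line. So it is either $Z$-stable or meets its image under $\mathrm{ad}Z$ in $0$, and the claim holds.

Suppose that $\dim V\ge3$. Then three roots, none orthogonal to $\lambda$, lie on an affine line parallel to $\lambda$. They belong to a root subsystem of rank two. In $A_1\times A_1$ and $A_2$ no three roots are collinear. In $B_2$ the middle one of three collinear roots is orthogonal to the line. So the subsystem is $G_2$, where such lines are parallel to short roots. By Lemma 2.1(b), $\mathfrak g=\mathfrak g_2$, and $\mathfrak l$ is the $\mathfrak{su}_2$ of a long root. Thus
$$\mathfrak g^{\mathbb C}=\mathfrak l^{\mathbb C}\oplus\mathfrak{sl}_2\oplus(\mathbb C^2\otimes S^3\mathbb C^2),\qquad\mathfrak v=\mathbb CX\oplus(\mathbb C^2\otimes W).$$
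Here $Z$ and $X$ are orthogonal non-zero elements of $\mathfrak{sl}_2$, and $W\subset S^3\mathbb C^2$ is an $X$-stable plane. There are two cases.

- If $X$ is nilpotent, it is an eigenvector of $\mathrm{ad}Z$, and $W=\ker X^2$. So $\mathfrak v$ is $Z$-stable and $\mathfrak n=\mathfrak v$.
- If $X$ is semisimple, $W$ is the sum of two of its weight lines $W_{\pm1},W_{\pm3}$. The bracket of $\mathbb C^2\otimes W_{\pm1}$ with itself is a nilpotent line in $\mathfrak{sl}_2$, which does not lie in $\mathfrak q$. So $W=W_3\oplus W_{-3}$. Then $\mathcal B$ is non-degenerate on $\mathfrak q$, and $\mathfrak n=0$.

Hence $Z$ normalizes $\mathfrak n$. So does $\mathfrak q$, and therefore so does
$$\mathfrak p=\mathfrak q+\mathfrak q^\perp=\mathfrak q+\mathbb CZ+[Z,\mathfrak q].$$
It follows that $\mathfrak p$ normalizes $\mathfrak n^\perp=\mathfrak p$, so it is a subalgebra. It contains $\mathfrak k\supset\mathfrak t$.

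The space $\mathfrak n\subset\mathfrak m^{\mathbb C}$ is thus a sum of root spaces. Being isotropic, it contains no two opposite ones. So $\mathfrak p$ contains at least one of any two opposite root spaces. It is therefore parabolic, with nilradical $\mathfrak p^\perp=\mathfrak n$. ∎

### 4.2 A normal form

Any parabolic subalgebra splits as $\mathfrak p=\mathfrak s^{\mathbb C}\oplus\mathfrak n$, where $\mathfrak n$ is its nilradical and $\mathfrak s=\mathfrak p\cap\mathfrak g$. Let $S\subset G$ be the compact connected group with Lie algebra $\mathfrak s$.

**Definition 4.2.** A *datum* $(\mathfrak p,\mathfrak h,Y)$ consists of a parabolic subalgebra $\mathfrak p$, the Lie algebra $\mathfrak h$ of a closed connected subgroup $H\subset S$, and an element $Y\in\mathfrak s$, such that:

(i) $\mathfrak s=\mathfrak h\oplus\mathbb RY\oplus[Y,\mathfrak h]$ is an orthogonal sum, and $[Y,\mathfrak h]\ne0$;

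(ii) $\mathrm{ad}Y$ is invertible on $\mathfrak n$, and $Y$ has a non-zero component in each simple ideal of $\mathfrak g$.

**Proposition 4.3.** *The formula*
$$\mathfrak q_Y=e^{i\,\mathrm{ad}Y}\mathfrak h^{\mathbb C}\oplus\mathfrak n$$
*defines a bijection from the set of data onto the set of CR algebras of non-standard manifolds $G/L$.*

*Proof. Every non-standard $\mathfrak q$ comes from a datum.* Take $\mathfrak p$ from Lemma 4.1. Then $\mathfrak q=\mathfrak r\oplus\mathfrak n$, where $\mathfrak r=\mathfrak q\cap\mathfrak s^{\mathbb C}$. The form $\mathcal B$ is non-degenerate on $\mathfrak r$, since $\mathfrak n$ is its radical on $\mathfrak q$. As $\mathfrak s\perp\mathfrak n$, formula (4.1) gives an orthogonal sum
$$\mathfrak s^{\mathbb C}=\mathfrak r\oplus\mathbb CZ\oplus[Z,\mathfrak r].\tag{4.2}$$
Moreover $[Z,\mathfrak r]\ne0$, because $M$ is not standard.

Suppose that $X\in\mathbb CZ\oplus[Z,\mathfrak r]$ normalizes $\mathfrak r$. Then $[X,\mathfrak r]\subset\mathfrak r\cap\mathfrak r^\perp=0$. Hence $X\perp[Z,\mathfrak r]$, so $X\in\mathbb CZ$, and so $X=0$. Thus $\mathfrak r$ is its own normalizer in $\mathfrak s^{\mathbb C}$. It is therefore the Lie algebra of a connected algebraic subgroup $R\subset S^{\mathbb C}$.

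The unipotent radical of $R$ acts trivially on the composition factors of $\mathfrak g^{\mathbb C}$. Its Lie algebra is therefore orthogonal to $\mathfrak r$, and vanishes. So $R$ is reductive, and by (I) it is conjugate in $S^{\mathbb C}$ to $H^{\mathbb C}$ for a compact connected $H\subset S$. Apply (II) to the conjugating element, and replace $H$ by an $S$-conjugate. We obtain
$$\mathfrak r=e^{i\,\mathrm{ad}Y}\mathfrak h^{\mathbb C},\qquad Y\in\mathfrak s,\quad Y\perp\mathfrak h .$$

The real vector $Y$ is orthogonal to $\mathfrak r$ and $\mathfrak n$, hence to $\mathfrak q+\bar{\mathfrak q}$. So $Y\in\mathbb RZ$. If $Y=0$, then $\mathfrak h\subset\mathfrak q\cap\mathfrak g=\mathfrak l$ and $[Z,\mathfrak r]=0$, which is false. Now $e^{-i\,\mathrm{ad}Y}$ turns (4.2) into (i). Condition (ii) follows from $\mathfrak n\subset\mathfrak m^{\mathbb C}$ and Lemma 2.1(b).

*Every datum gives a non-standard CR manifold.* Put $Z=Y$ and $L=C_H(Y)^0$. The centralizer of $Y$ lies in $\mathfrak s$ by (ii), and it is orthogonal to $[Y,\mathfrak h]$. This proves (2.1).

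Next we show that
$$\mathfrak g\cap\mathfrak q_Y=\mathfrak l.\tag{4.3}$$
The inclusion $\supset$ is clear. The operator $D=i\,\mathrm{ad}Y$ is self-adjoint for the Hermitian product $\langle X,X'\rangle=\mathcal B(X,\bar X')$, and $D\mathfrak h^{\mathbb C}\perp\mathfrak h^{\mathbb C}$. Let $X\in\mathfrak g\cap\mathfrak q_Y$. Then $X\in\mathfrak s$, so $e^{-D}X$ and its conjugate $e^{D}X$ lie in $\mathfrak h^{\mathbb C}$. Hence $\langle De^{\pm2D}X,X\rangle=0$, and subtraction gives
$$\langle D\sinh(2D)X,X\rangle=0 .$$
Since $x\sinh2x>0$ for real $x\ne0$, we get $DX=0$, and so $X\in\mathfrak l$.

By (i), $\dim\mathfrak s=2\dim\mathfrak h-\dim\mathfrak l+1$. Together with (4.3), this shows that $\mathfrak q_Y+\bar{\mathfrak q}_Y$ is a hyperplane in $\mathfrak g^{\mathbb C}$. It is orthogonal to $Y$, so the subalgebra $\mathfrak q_Y$ satisfies (2.2). The structure is non-standard because $Y$ does not normalize $\mathfrak h$.

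*The algebra $\mathfrak q=\mathfrak q_Y$ determines the datum.* We have
$$\mathfrak n=\mathfrak q\cap\mathfrak q^\perp,\qquad\mathfrak p=\mathfrak n^\perp,\qquad\mathbb RY=\mathfrak g\cap\mathfrak q^\perp .$$
For real $c\ne1$, formula (4.3) applied to $(1-c)Y$ gives $\mathfrak g\cap e^{-ic\,\mathrm{ad}Y}\mathfrak q=\mathfrak l$. For $c=1$ this intersection is $\mathfrak h\ne\mathfrak l$. This singles out $Y$ on its line and recovers $\mathfrak h$. ∎

### 4.3 The list of data

Condition (i) says that $\mathfrak h^\perp\cap\mathfrak s$ has dimension at least 2, and that the $H$-orbit of $Y$ is open in a sphere of this space. Being compact, the orbit is the whole sphere. So, once $\mathfrak p$ and $\mathfrak h$ are given, $Y$ is determined up to $H$ by its length $r$. Every $r>0$ is allowed.

Let $\mathfrak s_0$ be the largest ideal of $\mathfrak s$ contained in $\mathfrak h$. Write $\mathfrak s=\mathfrak s_0\oplus\mathfrak s_1$ and $\mathfrak h=\mathfrak s_0\oplus\mathfrak h_1$ as orthogonal sums. Then $Y\in\mathfrak s_1$, and $(\mathfrak s_1,\mathfrak h_1)$ is one of the pairs in (III). Let $\Sigma$ be the corresponding simply connected space.

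**Theorem 4.4.** *Up to isomorphism, the data are classified by an entry of Table 1 and the number $r=|Y|>0$.*

**Table 1**

| No. | $G$ | $G/S$ | $\Sigma$ | Range |
|---|---|---|---|---|
| 1 | $Spin_{k+1}$ | point | $S^k$ | $k\ge2$ |
| 2 | $SU_{m+1}$ | point | $\mathbb CP^m$ | $m\ge2$ |
| 3 | $Sp_{m+1}$ | point | $\mathbb HP^m$ | $m\ge2$ |
| 4 | $F_4$ | point | $\mathbb OP^2$ | |
| 5 | $SU_n$ | $Gr_2(\mathbb C^n)$ | $S^2$ | $n\ge3$ |
| 6 | $SU_p\times SU_q$ | $Gr_2(\mathbb C^p)\times Gr_2(\mathbb C^q)$ | $S^3$ | $2\le p\le q$, $q\ge3$ |
| 7 | $SU_n$ | $Gr_4(\mathbb C^n)$ | $S^5$ | $n\ge5$ |
| 8 | $Spin_{10}$ | $SO_{10}/(SO_2\times SO_8)$ | $S^7$ | |
| 9 | $E_6$ | $E_6/(T^1\cdot Spin_{10})$ | $S^9$ | |
| 10 | $G_2$ | point | $S^6$ | |
| 11 | $Spin_7$ | point | $S^7$ | |

In rows 5–9, $\Sigma=S^k$ and $\mathfrak s_1\cong\mathfrak{so}_{k+1}$. In row 8, $\mathfrak{so}_8$ acts on $S^7$ through a half-spin representation.

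*Proof.* Different entries have different pairs $(\mathfrak g,\Sigma)$, so they are not isomorphic. If $\mathfrak n=0$, condition (ii) says that $\mathfrak g=\mathfrak s_1$, and (III) gives rows 1–4, 10 and 11.

Assume that $\mathfrak n\ne0$. Let $\Delta_1$ and $\Delta_{\mathfrak n}$ be the sets of roots of $\mathfrak s_1$ and $\mathfrak n$, and let $W_1$ be the Weyl group of $\Delta_1$. We take $Z=Y$, so that $\lambda$ lies in the span of $\Delta_1$.

*Step 1: the weight $\lambda$.* All non-zero covectors on $\mathfrak s_1$ which annihilate $\mathfrak h_1$ are conjugate up to scale. So we can read off $\lambda$ from any one of them.

- If $\dim\Sigma$ is even, $\mathfrak h_1$ has maximal rank and omits a short root (in type $A$ all roots count as short). The $\mathfrak{su}_2$ of that root meets $\mathfrak h_1^\perp$ in a plane. So we may take $\lambda$ to be a short root of $\Delta_1$.
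- For $(\mathfrak{so}_{2m},\mathfrak{so}_{2m-1})$, $m\ge2$, we have $\Delta_1=D_m$ and take $\lambda=2\varepsilon_1$.
- For $(\mathfrak{so}_7,\mathfrak g_2)$, we have $\Delta_1=B_3$ and take $\lambda=\varepsilon_1+\varepsilon_2+\varepsilon_3$, whose kernel is a Cartan subalgebra of $\mathfrak g_2$.

*Step 2: $\Delta_1$ is $A_1$, $D_m$ or $B_3$, and $(\lambda,\gamma^\vee)$ is odd for every $\gamma\in\Delta_{\mathfrak n}$.*

The set $\Delta_{\mathfrak n}^\vee$ consists of all coroots in an open half-space whose boundary contains $\Delta_1$. In particular it is $W_1$-stable. By (ii), none of its elements is orthogonal to $\lambda$, and hence none is orthogonal to a $W_1$-conjugate of $\lambda$.

Let $x\in\Delta_{\mathfrak n}^\vee$ be a shortest element congruent to $\gamma^\vee$ modulo $\mathbb Z\Delta_1^\vee$. Then
$$(\alpha,x)\in\{0,\pm1\}\qquad\text{for all }\alpha\in\Delta_1.\tag{4.4}$$
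Indeed, if $(\alpha,x)\ge2$, then $x-\alpha^\vee$ is a coroot, of squared length $|x|^2-((\alpha,x)-1)|\alpha^\vee|^2<|x|^2$.

Suppose that $\lambda$ is a short root. Then $(\alpha,x)=\pm1$ for every short $\alpha\in\Delta_1$. This is impossible if a short root is the sum of two others, as happens in $A_m$ and $C_{m+1}$ for $m\ge2$, in $F_4$ and in $G_2$. In $B_m$, $m\ge2$, one of $\varepsilon_1\pm\varepsilon_2$ would violate (4.4). So $\Delta_1=A_1$.

In the other two cases put $x_j=(\varepsilon_j,x)$. By (4.4), $|x_j|+|x_l|\le1$ for $j\ne l$. For $D_m$, all the $2x_j$ are non-zero integers, so $x_j=\pm\frac12$. For $B_3$, the $x_j$ are integers and not all zero, so one is $\pm1$ and the others vanish.

In all three cases $(\lambda,x)=\pm1$, and $\lambda$ is even on $\Delta_1^\vee$. So $(\lambda,\gamma^\vee)$ is odd.

*Step 3: the diagrams.* Choose simple roots such that $\Delta_{\mathfrak n}$ is positive and $\lambda$ is dominant for $\Delta_1$. Call the simple roots in $\Delta_{\mathfrak n}$ *black*. The diagram $\Pi_1$ of $\Delta_1$ is a union of components of the remaining, white, diagram. By (ii), it meets every component $\Gamma$ of the diagram of $\mathfrak g$.

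By Step 2, no coroot is the sum of two elements of $\Delta_{\mathfrak n}^\vee$. Every positive coroot can be built by adding simple coroots one at a time, all partial sums being coroots. Hence $\Gamma$ has at most one black node $\delta$, and $\delta^\vee$ has coefficient 1 in the highest coroot. By [Bo, Plates], the pair $(\Gamma,\Gamma\setminus\delta)$ is then one of
$$(A_{n-1},A_{a-1}\times A_{n-a-1}),\quad(D_n,D_{n-1})_{n\ge4},\quad(E_6,D_5),$$
$$(B_n,A_{n-1})_{n\ge2},\quad(C_n,C_{n-1})_{n\ge3},\quad(D_n,A_{n-1})_{n\ge5},\quad(E_7,E_6).$$

No $\Gamma\setminus\delta$ has a component $B_3$, so $\Delta_1$ is $A_1$ or $D_m$. The second line of the list is impossible. In its first case $\delta^\vee=2\varepsilon_n$ is even on all roots, hence on $\lambda$. In the other three, $\Gamma\setminus\delta$ has no component of type $A_1$ or $D_m$.

Call *spin nodes* the node of $\Delta_1=A_1$ and the nodes $\varepsilon_{m-1}\pm\varepsilon_m$ of $\Delta_1=D_m$. As a combination of simple roots, $\lambda$ has coefficient 1 at the spin nodes and 2 at the other nodes of $\Pi_1$. So, in the first line, $(\lambda,\delta^\vee)$ is odd precisely when $\delta$ is adjacent to exactly one spin node. For simple $\mathfrak g$ this leaves:

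- in $A_{n-1}$, a subdiagram $\Pi_1=A_1$ or $\Pi_1=A_3=D_3$ at one end (rows 5 and 7);
- in $D_n$, only $n=5$, with $\lambda=\varepsilon_2+\varepsilon_3+\varepsilon_4\pm\varepsilon_5$ in the coordinates of $D_5$ (row 8);
- in $E_6$, the subdiagram $\Pi_1=D_5$ (row 9).

If $\mathfrak g$ is not simple, $\Pi_1$ is disconnected and so equals $D_2$. There are then two components $\Gamma$, each of which is a single white node or is as in row 5. This is row 6.

*Step 4: uniqueness and existence.* In each entry, the painted diagram together with $\lambda$ is unique up to isomorphism, and it determines $\mathfrak g$, $\mathfrak p$ and $\mathfrak s_1$. The algebra $\mathfrak h_1$ is the stabilizer of a unit vector in the $\mathfrak s_1$-module $\mathbb R^{k+1}$ with highest weight proportional to $\lambda$. So it is unique up to conjugation in $S$.

Conversely, this choice of $\mathfrak h_1$ satisfies (i). The weight $\lambda$ is even on the white simple coroots and odd on the black ones. Each element of $\Delta_{\mathfrak n}^\vee$ involves exactly one black coroot, with coefficient 1. So $\lambda$ is odd on $\Delta_{\mathfrak n}^\vee$, and (ii) holds. ∎

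Rows 1–4, 10 and 11 give the manifolds of kind b). Rows 5–9 give those of kind c), the fibration being $G/L\to G/S$.

## 5. Maximal compact groups of automorphisms

### 5.1 Automorphisms of flag manifolds

A complex flag manifold $F=G/K$ is the product of flag manifolds $F_j=G_j/K_j$ of the simple factors of $G$. Each factor is described by a Dynkin diagram whose black nodes are the simple roots that are not roots of $K_j$.

**Theorem 5.1** (Onishchik [On]). *Suppose that no $F_j$ is a point. Then $\mathrm{Aut}(F)^0=\prod\mathrm{Aut}(F_j)^0$. The group $\mathrm{Aut}(F_j)^0$ is the adjoint group of $\mathfrak g_j^{\mathbb C}$, except in the cases of Table 2, where it is the complex adjoint group of the type shown.*

**Table 2**

| $F_j$ | Diagram | Only black node | Type of $\mathrm{Aut}(F_j)^0$ |
|---|---|---|---|
| $\mathbb CP^{2\ell-1}$, $\ell\ge2$ | $C_\ell$ | $\varepsilon_1-\varepsilon_2$ | $A_{2\ell-1}$ |
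| 5-dimensional quadric | $G_2$ | the short root | $B_3$ |
| $SO_{2\ell+1}/U_\ell$, $\ell\ge3$ | $B_\ell$ | the short root | $D_{\ell+1}$ |

We call these factors, and their diagrams, *exceptional*.

### 5.2 Non-standard CR manifolds

**Theorem 5.2.** *Let $M=G/L$ be non-standard, and let $A$ be a maximal compact connected group of automorphisms containing $G$.*

(1) *In rows 1–9 of Table 1, $A$ is the image of $G$.*

(2) *In rows 10 and 11, $A\cong SO_{k+1}$ with $k=6$ and $k=7$ respectively, and $M$ is a manifold $SO_{k+1}/SO_{k-1}$ of row 1.*

*Proof.* The group $A$ is semisimple by Theorem 3.1. By Lemma 2.1, $F=M/T$ is also a flag manifold of $A$, on which $A$ acts almost effectively. Give $F$ an $A$-invariant complex structure. By Theorem 5.1, $\mathfrak a=\mathfrak g$ unless $G/K$ has an exceptional factor.

In rows 1–9, the only flag manifolds of a group of type $B$, $C$ or $G$ are $SO_{2m+1}/(SO_2\times SO_{2m-1})$ and $Sp_{m+1}/(U_2\times Sp_{m-1})$. These are not exceptional, which proves (1).

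In rows 10 and 11, Theorem 5.1 gives $\dim A\le\dim SO_{k+1}$. Here $G\subset SO_{k+1}$, and $\mathfrak h$ is the stabilizer of a unit vector $x\in\mathbb R^{k+1}$. The orbit $G^{\mathbb C}x$ is open in the quadric $\sum z_j^2=1$ in $\mathbb C^{k+1}$, and $\mathfrak q_Y$ is the isotropy algebra of $z=\exp(iY)x$. So $M$ is the universal CR covering of the compact real hypersurface $Gz$.

The orbit $SO_{k+1}z$ is connected and contains $Gz$. It is not open, since the quadric is connected and non-compact. So it equals $Gz$. It is the simply connected Stiefel manifold $SO_{k+1}/SO_{k-1}$, and hence equals $M$. Thus $SO_{k+1}$ acts effectively on $M$, and it is maximal by the dimension bound. ∎

### 5.3 Standard CR manifolds

**Theorem 5.3.** *Let $M=G/L$ be standard. Then $A\mapsto A/T$ is a bijection from the maximal compact connected subgroups of $\mathrm{Aut}(M)$ containing $G$ onto those of $\mathrm{Aut}(F)$ containing $G$.*

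*In particular, $\mathfrak a^{ss}$ is obtained from $\mathfrak g$ by enlarging each exceptional factor as in Table 2.*

*Proof.* A compact connected subgroup of $\mathrm{Aut}(M)$ containing $G$ and $T$ preserves $\theta$, so it acts holomorphically on $F$. An element acting trivially on $F$ is a gauge transformation preserving the connection, and therefore lies in $T$.

Conversely, let $U\subset\mathrm{Aut}(F)$ be a compact connected group containing $G$. Write $d\theta=\pi^*\omega$, and let $\omega'$ be the average of $\omega$ over $U$. Since $U$ is connected, $\omega'-\omega=d\eta$ for a 1-form $\eta$. Averaging over $G$, we may take $\eta$ to be $G$-invariant. Then $\eta=0$, because $\mathrm{ad}Z$ is invertible on $\mathfrak g/\mathfrak k$. So $U$ preserves $\omega$.

Over the simply connected manifold $F$, a circle bundle with connection is determined up to isomorphism by its curvature. Hence each element of $U$ lifts to a bundle automorphism preserving $\theta$, uniquely up to $T$. The lifts preserve $J$, which is the horizontal lift of the complex structure of $F$. They form an extension $\hat U$ of $U$ by $T$. This group is closed in the isometry group of $\theta^2+\pi^*g$, for any $U$-invariant metric $g$ on $F$. So it is compact and connected.

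Thus $U\mapsto\hat U$ is an inclusion-preserving bijection onto the compact connected subgroups of $\mathrm{Aut}(M)$ containing $G$ and $T$. By Theorem 3.1, every maximal compact connected group containing $G$ is among these. ∎

## 6. Equivalences of compact homogeneous CR manifolds

By Theorem 3.1, no standard manifold is equivalent to a non-standard one. So we treat the two classes separately.

### 6.1 The non-standard case

**Theorem 6.1.** *The CR equivalence classes of non-standard manifolds correspond bijectively to the pairs formed by an entry of rows 1–9 of Table 1 and a number $r>0$.*

*Proof.* By Theorem 5.2, these are exactly the rows in which $\mathfrak g=\mathfrak a^{ss}$. Now apply Lemma 2.2, Proposition 4.3 and Theorem 4.4. ∎

In particular, outside rows 10 and 11, CR equivalent manifolds are isomorphic as homogeneous spaces. Changing $J$ to $-J$ replaces the datum by $(\bar{\mathfrak p},\mathfrak h,-Y)$, so it does not change the equivalence class.

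In [AS2] the continuous invariant is expressed through a disc of CR structures. To recover that form, fix a datum $(\mathfrak p,\mathfrak h,Z)$ from rows 1–9 with $|Z|=1$, and put
$$\mathfrak q(w)=e^{w\,\mathrm{ad}Z}(\mathfrak h^{\mathbb C}\oplus\mathfrak n),\qquad\mathrm{Im}\,w>0 .$$
These are CR structures on one contact manifold $(G/L,\mathcal D)$. Since $K/L$ is a circle and $Z$ does not normalize $\mathfrak h$, the family has a least real period $\tau>0$. Write $J_t$ for the structure with $t=e^{2\pi iw/\tau}$, so that $0<|t|<1$.

**Corollary 6.2.** *The structures $J_t$ and $\pm J_{t'}$ are CR equivalent if and only if $|t|=|t'|$.*

*Proof.* The real part of $w$ acts by an automorphism of $\mathfrak g$. So the invariant of $J_t$ is $r=\mathrm{Im}\,w=-\frac{\tau}{2\pi}\log|t|$. ∎

The coordinate used in [AS2] is the coefficient $t$ in a generator $E_\alpha+tE_\beta$, where $\beta-\alpha\in\mathbb R\lambda$. The operator $e^{w\,\mathrm{ad}Z}$ multiplies it by $e^{icw}$, with $c$ real and non-zero. So $r$ is a strictly monotone function of $|t|$ in that coordinate as well.

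### 6.2 The standard case

A *weighted diagram* is the Dynkin diagram of a compact semisimple algebra $\mathfrak g$ with an integer $p_j$ at each node. Put $\lambda=\sum p_j\pi_j$, where the $\pi_j$ are the fundamental weights. Call a node *black* if $p_j\ne0$. Let $\Delta_{\mathfrak n}$ be the set of positive roots involving a black node, and $\mathfrak p$ the parabolic subalgebra whose nilradical has these roots. Then $\lambda$ extends to a character of $\mathfrak p$.

The diagram is *admissible* if:

(a) the $p_j$ have greatest common divisor 1, and every component has a black node;

(b) $(\lambda,\gamma)\ne0$ for all $\gamma\in\Delta_{\mathfrak n}$.

**Theorem 6.3.**

(1) *Up to conjugation, the CR algebras of standard manifolds $G/L$ are the algebras $\mathfrak q=\ker(\lambda:\mathfrak p\to\mathbb C)$ of admissible diagrams. The associated complex flag manifold is $G^{\mathbb C}/P$.*

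(2) *The CR equivalence classes of standard manifolds correspond bijectively to the admissible diagrams without exceptional components, taken up to isomorphism and a common change of sign of the $p_j$.*

(3) *The Levi form is definite if and only if all non-zero $p_j$ have the same sign.*

*Proof.* (1) Let $G/L$ be standard. Then $\mathfrak p=\mathfrak q\oplus\mathbb CZ$ is a subalgebra with $\mathfrak p\cap\bar{\mathfrak p}=\mathfrak k^{\mathbb C}$ and $\mathfrak p+\bar{\mathfrak p}=\mathfrak g^{\mathbb C}$. So it is parabolic, and $\mathfrak q$ is the kernel of $\theta$ on $\mathfrak p$.

The differential of the character $K\to K/L$ is proportional to $\lambda$. Hence $\lambda$ can be scaled to a primitive integral weight, uniquely up to sign. Choose the positive roots among the roots of $\mathfrak p$. The roots orthogonal to $\lambda$ are exactly those of $\mathfrak k$. So the simple roots outside $\mathfrak k$ are the black ones, and (b) holds. Lemma 2.1(b) gives the rest of (a).

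Conversely, take an admissible diagram. Let $Z\in\mathfrak t$ be dual to $-i\lambda$, and let $L$ be the identity component of the kernel of the character $e^\lambda$ of $K=G\cap P$. Then (2.2) holds, condition (b) gives (2.1), and $Z$ normalizes $\mathfrak q$.

(2) By the proof of (1), the pair $(\mathfrak g,\mathfrak q)$ and the triple $(\mathfrak g,\mathfrak p,\pm\lambda)$ determine each other. Isomorphism classes of such triples are admissible diagrams up to isomorphism and sign. By Theorem 5.3, $\mathfrak g=\mathfrak a^{ss}$ exactly when there is no exceptional component. Now apply Lemma 2.2.

(3) The Levi form is diagonal in the root vectors $E_\gamma$, $\gamma\in\Delta_{\mathfrak n}$. Up to a common sign, its diagonal entries are positive multiples of $(\lambda,\gamma)$. These all have one sign exactly when the non-zero $p_j$ do. ∎

In particular, write two standard manifolds as $G/L$ and $G'/L'$, with $G$ and $G'$ maximal compact semisimple. They are CR equivalent if and only if some isomorphism $G\to G'$ carries $L$ onto $L'$ and induces a biholomorphism of the associated flag manifolds.
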